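# A short proof of the low-diameter Nash-Williams–Tutte theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Lin, Tsai and Wu proved that a simple graph with $k$ edge-disjoint spanning trees has $k$ such trees, each with diameter $O(n/\delta)$ and $O((n/\delta)\log(\delta+1))$ internal vertices. We give a short elementary proof of the whole theorem, including its algorithmic part. The existence proof quotes only the classical Nash-Williams–Tutte theorem, Hall's theorem and Chernoff's bound.

## 1. Introduction

Nash-Williams [9] and Tutte [12] proved the following.

**Theorem NWT.** *A graph has $k$ edge-disjoint spanning trees if and only if every partition of its vertex set into $q$ nonempty parts has at least $k(q-1)$ edges joining distinct parts.*

We give a new proof of the following strengthening, due to Lee, Lin, Tsai and Wu [7].

**Main Theorem.** *Let $G$ be a simple graph with $n\ge2$ vertices and minimum degree $\delta$ that satisfies this partition condition for some $k\ge1$. Then $G$ has $k$ edge-disjoint spanning trees, each with diameter $O(n/\delta)$ and with $O((n/\delta)\log(\delta+1))$ internal vertices. The implicit constants are absolute. A randomized algorithm finds the trees in expected time $O(n^5)$.*

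The running time stated in [7] is $\tilde O(n^5)$.

**Earlier results.** For one tree, each bound is classical and has the optimal order. See Erdős, Pach, Pollack and Tuza [4] for the diameter, and Caro, West and Yuster [2] for internal vertices. Hasunuma [6] obtained $k$ trees of diameter $O(kn/\delta)$. Chandra, Chang, Dory, Ghaffari and Leitersdorf [3] obtained $\Omega(\lambda/\log n)$ trees of diameter $O((n/\delta)\log n)$ in $\lambda$-edge-connected graphs. To our knowledge, [7] contains the only previous proof of the Main Theorem.

**What is new.** We keep the outer plan of [7]. The trees are split into two groups, and each group is improved by exchanging edges with a reserve lent by the other. We also keep, and reprove, their short reduction from $\delta$ to $k$. We replace the three technical parts, which make up Sections 3–5 of [7].

1. **Finding the first reserve.** In [7] one first creates many leaves. This takes repeated random tree extractions, weighted matroid intersection, Frank's weight-splitting theorem, a laminar family and a charging argument over threshold graphs. We show that no leaves are needed at this stage: the complement of a minimal subdigraph is already a suitable reserve (Lemma 1).

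2. **Improving a tree.** In [7] one inserts a forest and then analyses a local search, with separate estimates for small sides of cuts and for the middle and ends of a diametral path. We repeat one random step, which halves a potential up to an additive term and controls both parameters (Lemma 4).

3. **Repairing the lending trees.** In [7] this takes two random selections, two intersection tests, a sampling lemma for dense bipartite graphs and a repair of failed vertices. We use one random selection and one union bound (Lemma 3).

No result of [7] is assumed.

## 2. The theorem from three lemmas

The main work is to prove the bounds with $k$ in place of $\delta$.

**Proposition.** *If a simple graph on $n\ge2$ vertices has $k$ edge-disjoint spanning trees, then it has $k$ such trees, each with diameter $O(n/k)$ and with $O((n/k)\log(k+1))$ internal vertices.*

This is trivial for bounded $k$. In its proof, and in all lemmas, we therefore assume that $k$ exceeds a large absolute constant. We also assume that $G=(V,E)$ is the union of the $k$ trees. Thus $|E|=k(n-1)$, and $n\ge 2k$ by simplicity. Write $\operatorname{int}(T)$ for the set of vertices of degree at least two in a tree $T$.

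*Almost every vertex* means all but $O(n/k)$ vertices. A spanning tree is *good* if it satisfies both bounds of the Proposition. A *group* is a family of $m$ edge-disjoint spanning trees of $G$, where $k/3\le m\le k$. A group is *leafy* if almost every vertex is a leaf in at least half of its trees. In each lemma, the implicit constants in the conclusion depend only on those in the hypothesis.

A *reserve* is a set of edges of $G$, each given a direction. The tail of an edge *owns* it. A reserve is *rich* if almost every vertex owns at least $k/50$ edges.

Suppose a reserve $R$ lies in the edge set $E(\mathcal T)$ of a group $\mathcal T$. A *replacement* for $R$ is a reserve $R'$ that is edge-disjoint from $E(\mathcal T)\setminus R$ and in which each vertex owns as many edges as it does in $R$.

Suppose a spanning tree $T$ is edge-disjoint from a reserve. An *exchange at $v$* moves an edge owned by $v$ into $T$. It then moves the other edge at $v$ on the resulting cycle into the reserve, with owner $v$. Afterwards $T$ is still a spanning tree, and every vertex owns as many edges as before.

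**Lemma 1 (any group can lend).** *Every group $\mathcal T$ contains a rich reserve $R$ such that, for every replacement $R'$, the set $(E(\mathcal T)\setminus R)\cup R'$ splits into $|\mathcal T|$ spanning trees.*

**Lemma 2 (borrowing improves a group).** *If a rich reserve is edge-disjoint from a group, then a sequence of exchanges turns the group into a leafy group of good trees.*

**Lemma 3 (a leafy group can lend and stay good).** *Every leafy group $\mathcal T$ of good trees contains a rich reserve $R$ such that, for every replacement $R'$, the set $(E(\mathcal T)\setminus R)\cup R'$ splits into $|\mathcal T|$ good spanning trees.*

**Proof of the Proposition.** Split the trees into two groups. Take a reserve from the second group by Lemma 1, and use it to make the first group leafy and good by Lemma 2. The reserve left after these exchanges is a replacement, so the second group can be rebuilt.

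Now take a reserve from the first group by Lemma 3, and use it to make the second group good by Lemma 2. Finally, rebuild the first group as good trees by Lemma 3. ∎

**Proof of the Main Theorem, apart from the running time.** This reduction is from [7, Section 6]. Let $T_1,\dots,T_k$ be edge-disjoint spanning trees of $G$, and put $t=\lfloor\delta/8\rfloor$. If $t\le k$, then $k\le\delta<16k$ and the Proposition suffices. So assume $t>k$.

Start with the single part $V(G)$. While some part can be split into two nonempty sets joined by fewer than $2t$ edges, split it. Let $V_1,\dots,V_q$ be the final parts. At most $2tq$ edges join distinct parts.

The degree of a vertex of $V_j$ is at most $|V_j|$ plus the number of edges leaving $V_j$. Summing over $j$ gives
$$q\delta\le n+4tq\le n+q\delta/2,$$
so $q\le 2n/\delta$.

Each part with at least two vertices induces a $2t$-edge-connected graph, which has $t$ edge-disjoint spanning trees by Theorem NWT. Choose these trees by the Proposition. For $i\le k$, take the $i$th tree in each such part, together with the singleton parts. Extend this forest to a spanning tree using $q-1$ edges of $T_i$.

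The added edges join distinct parts, so the $k$ new trees are edge-disjoint. Each has diameter at most $q+\sum_jO(|V_j|/t)$. Each has at most $2q+\sum_jO((|V_j|/t)\log(t+1))$ internal vertices. These are the required bounds. ∎

## 3. Any group can lend

**Proof of Lemma 1.** Direct the $m$ trees towards a root $r$, and put $s=\lfloor 3m/4\rfloor$. Write $\operatorname{out}(X)$ for the number of arcs leaving a vertex set $X$. Initially each $v\ne r$ has out-degree $m$, and $\operatorname{out}(X)\ge m$ for every nonempty $X\subseteq V-r$.

Delete arcs one at a time, for as long as possible, while keeping
$$\operatorname{out}(v)\ge s\quad(v\ne r),\qquad\quad \operatorname{out}(X)\ge m\quad(X\subseteq V-r,\ |X|\ge2).\tag{1}$$
Let $D$ be the remaining digraph, and let $R$ be the set of deleted arcs.

Adding any replacement $R'$ to $D$ restores the out-degree of every $v\neq r$ to $m$. Then every nonempty subset of $V-r$ has at least $m$ leaving arcs. So every partition into $q$ parts has at least $m(q-1)$ crossing edges. By Theorem NWT, the $m(n-1)$ edges split into $m$ spanning trees.

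It remains to prove that $R$ is rich. From now on all arcs are arcs of $D$. Call $v$ *heavy* if $\operatorname{out}(v)>s$. Every other vertex except $r$ owns at least $m/4\ge k/12$ edges of $R$. So it suffices to show that there are $O(n/m)$ heavy vertices.

Call $X\subseteq V-r$ *tight* if $|X|\ge2$ and $\operatorname{out}(X)=m$. Tight sets have at least three vertices, since a two-vertex subset of $V-r$ has at least $2s-1>m$ leaving arcs. If two tight sets $X,Y$ share at least two vertices, then $X\cap Y$ is tight, because
$$m\le\operatorname{out}(X\cap Y)\le\operatorname{out}(X)+\operatorname{out}(Y)-\operatorname{out}(X\cup Y)\le m .$$

*A tight set for each heavy vertex.* Let $v$ be heavy. No arc from $v$ can be deleted, so each such arc leaves a tight set containing $v$. It therefore leaves one that is minimal among the tight sets containing $v$.

If there is only one such minimal set, all arcs from $v$ leave it. Otherwise take two of them. They meet only in $v$, so each arc from $v$ leaves at least one of the two. In both cases some minimal tight set $X_v\ni v$ is left by at least half of the arcs from $v$, hence by at least $3m/8$ of them.

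Let $I_v$ be the set of in-neighbours of $v$ in $X_v$. Since $|X_v-v|\ge2$, condition (1) and simplicity give
$$m\le \operatorname{out}(X_v-v)\le m-3m/8+|I_v|.$$
Thus $|I_v|\ge m/3$.

At most two heavy vertices have the same set $X_v$, since $3\cdot 3m/8>m$. So we can choose a set $S$ consisting of at least half of the heavy vertices, whose sets $X_v$ are distinct. For distinct $v,w\in S$, we have $w\notin X_v$ or $v\notin X_w$. Otherwise $X_v\cap X_w$ would be tight, and by minimality it would equal both sets.

*Double counting.* Let $\mu(u)$ be the number of $v\in S$ with $u\in I_v$. Put
$$M=\sum_u\mu(u)=\sum_{v\in S}|I_v|\ge m|S|/3.$$
Consider a pair $\{v,w\}\subseteq S$ and a vertex $u\in I_v\cap I_w$. Name the pair so that $w\notin X_v$. Then $uw$ is one of the $m$ arcs leaving $X_v$, and this arc together with $v$ determines the triple. Therefore
$$\sum_u\binom{\mu(u)}2\le m|S|\le 3M.$$
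By Cauchy–Schwarz, $M^2/n\le\sum_u\mu(u)^2\le7M$. Hence $M\le7n$ and $|S|\le21n/m$. There are at most $42n/m$ heavy vertices. ∎

A related bound, for tight sets of the original digraph, is proved in [7, Lemma 3.2] by a laminar argument. Passing to a minimal subdigraph is what turns a bound of this kind directly into a reserve.

## 4. Borrowing improves a group

For the rest of the paper put
$$d=\lceil\log_2k\rceil,\qquad p=2000d/k .$$
We first improve one tree. The potential below is a relative of the cut potential in [7, Section 5]. The random step resembles star contraction [1].

**Lemma 4.** *Let $T$ be a spanning tree that is edge-disjoint from a reserve, and let $A,X\subseteq V$. Suppose every $v\notin X$ owns at least $2d$ edges with head in $A$. Then exchanges turn $T$ into a tree $T'$ for which both $\operatorname{diam}(T')$ and $|\operatorname{int}(T')\setminus A|$ are*
$$O(|X|+|A|/d+n/k).$$

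**Proof.** We maintain a *core*: a nonempty set $K\supseteq X$ that induces a subtree of the current tree. Let $h(v)$ be the tree distance from $v$ to $K$. The *parent* of a vertex $v\notin K$ is the next vertex on its path to $K$. We keep the invariant that **every parent lies in $A$**. It implies that all internal vertices lie in $K\cup A$. Put
$$\sigma=\sum_{x\in A}h(x),\qquad \Phi=d|K|+\sigma .$$

Start with $K=V$ and perform $d$ rounds as follows. Each vertex makes at most one exchange per round, so each $v\notin X$ always owns at least $d$ edges into $A$.

*One round.* Make each vertex of $A$ a *hub* independently with probability $3/d$. Let $L$ consist of $K$ and the vertices of the tree paths from the hubs to $K$. Then $L$ induces a subtree.

A vertex outside $X$ is *missed* if it owns no edge to a hub. A vertex outside $X$ is *active* if it is neither missed nor a hub. All other vertices of $V$ are *inactive*. Each active vertex in turn exchanges an edge to a hub into the tree.

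An exchange at $v\in L$ has its cycle inside $L$, so $L$ continues to induce a subtree. An exchange at $v\notin L$ just replaces the parent of $v$ by a hub. No edge inserted in this round is removed in this round, since it has only one active end.

Let $z$ be the number of inactive vertices of $L$. After the exchanges, the subtree on $L$ has $|L|-z$ new edges, and hence $z-1$ old edges. Define the new core $K'$ to consist of the inactive vertices of $L$ and the ends of these old edges. Then $K'$ contains $X$ and all hubs, and
$$|K'|\le3z.\tag{2}$$
Each vertex of $L\setminus K'$ is a leaf of the subtree on $L$ and is attached to a hub. So $K'$ induces a subtree, and the invariant is preserved.

The new distances satisfy
$$h'(v)\le h(v)+1\ \text{ for all }v,\qquad h'(v)\le1\ \text{ if $v$ is not missed}.\tag{3}$$
The second bound holds because a vertex that is not missed lies in $K'$ or is adjacent to a hub. For the first, follow the old path from $v$ towards $K$ to its first vertex that is active or lies in $L$. This part of the path is unchanged, and it ends within distance one of $K'$.

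*The expected change.* A vertex is missed with probability at most
$$(1-3/d)^d\le e^{-3}<1/20.$$
The same bound holds conditional on any given vertex being a hub.

An inactive vertex of $L$ lies in $X$, is a hub, or is missed. Also, each hub $x$ contributes at most $h(x)$ vertices to $L\setminus K$, namely those on its path to $K$. Hence
$$\mathbb E z\le|X|+\frac{3|A|}d+\frac1{20}\Bigl(|K|+\frac{3\sigma}d\Bigr).$$
By (3), $\mathbb E\sigma'\le|A|+\sigma/20$. Combining these bounds with (2),
$$\mathbb E\Phi'\le 3d|X|+10|A|+\tfrac3{20}\,d|K|+\tfrac12\sigma\le3d|X|+10|A|+\tfrac12\Phi .$$
Initially $\Phi=dn$, and $2^{-d}\le1/k$. So after $d$ rounds,
$$\mathbb E\Phi\le6d|X|+20|A|+dn/k.\tag{4}$$
With probability at least $1/2$, the final $\Phi$ is at most twice this bound. Fix such an outcome.

*From average distance to maximum distance.* Keep $K$ fixed. While some $v\notin K$ owns an edge $vx$ with $x\in A$ and $h(x)\le h(v)-2$, exchange this edge into the tree.

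The path from $x$ to $K$ avoids $v$, so the exchange makes $x$ the parent of $v$. The old parent lies in $A$, so $v$ still owns at least $d$ edges into $A$. The invariant is preserved, $h(v)$ decreases, and no value of $h$ increases. Thus the process stops, and it does not increase $\Phi$.

At the end, for each $v\notin K$, at least $d$ distinct vertices $x\in A$ satisfy $h(x)\ge h(v)-1$. Hence $h(v)\le1+\sigma/d$. The final tree $T'$ satisfies
$$\operatorname{diam}(T')\le|K|-1+2(1+\sigma/d)\le 2\Phi/d,\qquad |\operatorname{int}(T')\setminus A|\le|K|\le\Phi/d .$$
The lemma now follows from the bound on $\Phi$. ∎

A *$p$-random set* contains each vertex independently with probability $p$. We use Chernoff's bounds for a binomial variable $Z$ with mean $\nu$:
$$\Pr[Z\le\nu/2]\le e^{-\nu/8},\qquad \Pr[Z\ge2\nu]\le e^{-\nu/3}.$$
For $m$ independent $p$-random sets, with $k/3\le m\le k$, we need two facts.

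- **(F1)** The probability that some set has more than $2pn$ vertices is at most $ke^{-pn/3}\le k^{-5}$.
- **(F2)** The probability that a given vertex lies in at least $m/4$ of the sets is at most $2^mp^{m/4}\le k^{-5}$.

**Proof of Lemma 2.** Let $S$ be the set of vertices that own fewer than $k/50$ edges. Then $|S|=O(n/k)$, and exchanges do not change $S$.

Treat the trees $T_1,\dots,T_m$ in turn. For $T_i$, take a fresh $p$-random set $A_i$. Let $X_i$ be the set of vertices that currently own fewer than $2d$ edges into $A_i$. Apply Lemma 4 with $A_i$ and $X_i$ to obtain $T_i'$.

Let $v\notin S$. The edges it owns have distinct heads. So, given all earlier choices, the number of these heads in $A_i$ is binomial with mean at least $40d$. Hence $\Pr[v\in X_i]\le e^{-5d}\le k^{-5}$.

Call $v\notin S$ *unlucky* if it lies in some $X_i$ or in at least $m/4$ of the sets $A_i$. By (F2), this has probability at most $(k+1)k^{-5}$. By Markov's inequality and (F1), with probability at least $1/2$ there are at most $n/k$ unlucky vertices and all $|A_i|\le2pn$. Fix such an outcome.

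Now $|X_i|\le|S|+n/k$ and $|A_i|/d\le4000n/k$. By Lemma 4, both $\operatorname{diam}(T'_i)$ and $|\operatorname{int}(T_i')\setminus A_i|$ are $O(n/k)$. Since $|A_i|=O((n/k)\log k)$, every $T_i'$ is good.

The sets $\operatorname{int}(T_i')\setminus A_i$ have total size $O(n)$, so almost every vertex lies in at most $m/4$ of them. Almost every vertex also lies in at most $m/4$ of the $A_i$. Hence the new group is leafy. ∎

## 5. A leafy group can lend and stay good

As in [7], a vertex lends some of its leaf edges, keeps the others, and is later reattached by a matching. We choose the attachment points in advance, so that the matching exists whichever edges come back. This is in the spirit of Montgomery's robustly matchable bipartite graphs [8]. The union bound is the classical one for random bipartite graphs [5].

**Proof of Lemma 3.** Let the trees be $T_1,\dots,T_m$. Call a vertex *eligible* if it is a leaf in at least $m/2$ of them and has degree at most $k^2$ in $G$. The group is leafy and $|E|<kn$, so almost every vertex is eligible.

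Take independent $p$-random sets $B_1,\dots,B_m$. For an eligible vertex $v$, put
$$J_v=\{i: v\text{ is a leaf of }T_i\text{ and }v\notin B_i\},\qquad \ell=\ell_v=|J_v| .$$
The vertex $v$ has one edge in each $T_i$ with $i\in J_v$. It *offers* the $\lfloor\ell/4\rfloor$ of these edges with the smallest indices and *keeps* the rest. Let $P_v$ be the set of other ends of its kept edges.

Call $v$ *flexible* if $\ell\ge k/12$ and the following holds.

> **(M)** For every $\ell$-element set $Y$ with $P_v\subseteq Y\subseteq N_G(v)$, there is a bijection $y:J_v\to Y$ with $y(i)\in B_i$ for all $i\in J_v$.

*An eligible vertex is flexible with probability at least $1-2k^{-5}$.* Reveal which sets $B_i$ contain $v$. This determines $J_v$ and $P_v$. By (F2), we have $\ell\ge m/4\ge k/12$ except with probability $k^{-5}$. Assume this inequality holds. The events $x\in B_i$, for $x\in N_G(v)$ and $i\in J_v$, are still independent, each with probability $p$.

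For $U\subseteq N_G(v)$ and $W\subseteq J_v$, call the pair $(U,W)$ *empty* if $U\cap B_i=\emptyset$ for all $i\in W$. If (M) fails for $Y$, then Hall's theorem gives an empty pair with $U\subseteq Y$ and $|U|+|W|=\ell+1$. Let $s=\min(|U|,|W|)\ge1$.

- If $|U|=s$, then $W$ omits $s-1$ elements of $J_v$, and $|W|\ge\ell/2$.
- Otherwise $|W|=s$, and we replace $U$ by $U\cap P_v$. This set omits at most $s-1$ elements of $P_v$ and has size at least $\ell/2-\ell/4$.

In both cases we obtain an empty pair with one side of size $s$. Its other side has size at least $\ell/4\ge k/48$ and arises from $J_v$ or $P_v$ by deleting fewer than $s$ elements.

This description does not involve $Y$. Since $|N_G(v)|\le k^2$ and $|J_v|,|P_v|\le k$, at most $2k^{3s}$ pairs fit it. Each is empty with probability at most $e^{-psk/48}\le k^{-40s}$. So (M) fails with probability at most
$$\sum_{s\ge1}2k^{-37s}\le k^{-5},$$
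as claimed.

*The reserve.* By Markov's inequality and (F1), the following holds with probability at least $1/2$:
$$\text{all }|B_i|\le 2pn,\ \text{ and at most $n/k$ eligible vertices are not flexible.}\tag{5}$$
Fix such an outcome, and take the flexible vertices as the *lenders*. Let $R$ consist of the edges they offer, each owned by the lender offering it.

A tree on at least three vertices has no adjacent leaves, so the offered and kept edges of different lenders are distinct. Each lender owns at least $\lfloor k/48\rfloor\ge k/50$ edges. Hence $R$ is a rich reserve.

*Rebuilding.* Let $R'$ be a replacement. From each $T_i$, delete all lenders $v$ with $i\in J_v$. Only leaves outside $B_i$ are deleted, so what remains is a subtree containing $B_i$.

For a lender $v$, let $Y$ consist of $P_v$ and the heads of the edges that $v$ owns in $R'$. By simplicity, $|Y|=\ell_v$. Take a bijection $y$ from (M). For each $i\in J_v$, attach $v$ to the $i$th subtree by the edge $v\,y(i)$.

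This uses every kept edge of a lender and every edge of $R'$ exactly once. It gives spanning trees $T'_i$ with
$$\operatorname{diam}(T_i')\le\operatorname{diam}(T_i)+2,\qquad \operatorname{int}(T_i')\subseteq\operatorname{int}(T_i)\cup B_i .$$
These trees are good by (5). ∎

This completes the existence proof.

## 6. Running time

We use two standard algorithms. If $k$ edge-disjoint spanning trees exist, they can be found in time $O(k^2n^2)$ [10]. A minimum cut can be found in time $O(n^3)$ [11]. We first show that the Proposition takes expected time $O(k^2n^3)$.

**Lemma 1.** An arc that cannot be deleted never becomes deletable, so one pass over the tails $v\ne r$ suffices. On reaching $v$, compute $m$ arc-disjoint paths from $\{u,v\}$ to $r$, for every $u\notin\{v,r\}$.

By Menger's theorem, an arc from $v$ can be deleted exactly when $\operatorname{out}(v)>\lfloor 3m/4\rfloor$ and each of these path systems can be restored to size $m$ without it. Each system loses at most one path, so one augmenting-path search per system decides this. There are $O(kn)$ searches for each $v$, each taking time $O(kn)$. The total is $O(k^2n^3)$. The group is rebuilt using [10].

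**Lemmas 4 and 2.** A round of Lemma 4 takes time $O(n^2)$. We restart the $d$ rounds from the original tree and reserve until $\Phi$ is at most twice the bound (4). This takes at most two attempts in expectation.

By (3), all distances $h(v)$ are then at most $d$. So the last stage makes at most $dn$ exchanges, each found and performed in time $O(kn)$. Thus Lemma 4 takes expected time $O(dkn^2)$. The outcome required in Lemma 2 can be checked directly and has probability at least $1/2$. Hence Lemma 2 takes expected time $O(dk^2n^2)$.

**Lemma 3.** We avoid testing (M), since rebuilding needs it for only one set $Y$ per lender. Sample the $B_i$, and take as lenders all eligible vertices with $\ell_v\ge k/12$. Then repeat the following steps.

1. If some $|B_i|>2pn$, or more than $n/k$ eligible vertices are not lenders, abandon the sample and start afresh.
2. The lenders' reserve is now rich. Apply Lemma 2 to the other group with this reserve.
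3. For each lender, look for the required bijection by bipartite matching, in time $O(k^3)$. If all the bijections exist, rebuild the trees and stop.
4. Otherwise, remove from the set of lenders one vertex whose bijection does not exist, and undo the exchanges.

A flexible vertex is never removed, so a sample satisfying (5) is never abandoned. We therefore use at most two samples in expectation. Each sample leads to at most $n/k+1$ executions of steps 2–4. The expected total time is
$$O\bigl((n/k)(dk^2n^2+k^3n)\bigr)=O(k^2n^3).$$

**The Main Theorem.** The reduction in Section 2 uses at most $2n$ minimum cut computations. It finds the initial tree packings by [10]. It applies the Proposition, with at most $\delta$ trees, to graphs whose orders sum to at most $n$. The expected total time is $O(n^4+\delta^2n^3)=O(n^5)$. ∎
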